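\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Milnor number of non-isolated singularities]{Topological non-invariance of the Milnor number of foliations with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milnor number of a holomorphic foliation by curves along a compact component $C$ of its singular set is a Poincar\'e-Hopf index. We answer negatively the problem of its topological invariance: in each dimension and each codimension of $C$ greater than one, it takes infinitely many values in a single class of smoothly equivalent foliations. We also compute how it changes under any $C^1$ equivalence, and deduce that it is a $C^1$ invariant when $\dim C\le 1$ and for foliations of projective spaces.
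\end{abstract}

\maketitle

\section{Introduction}
At an isolated zero of a holomorphic vector field on $\mathbb{C}^n$, the Poincar\'e-Hopf index equals the dimension of the local algebra defined by the components of the field. This integer is called the Milnor number of the associated foliation by curves. A classical theorem of Camacho, Lins Neto and Sad [CLS] states that, for $n\ge 2$, it is a topological invariant: it is preserved by every local homeomorphism that sends leaves onto leaves.

The index still makes sense when the singularity is not isolated. A foliation by curves $\F$ on a complex manifold $M$ of dimension $n$ is given by a holomorphic line bundle $L$ and a holomorphic section $X$ of $TM\otimes L^*$ whose zero set, the singular set of $\F$, has codimension at least two. Let $C$ be a compact connected component of this set. The Milnor number $\mu(\F,C)$ is the intersection number of $X$ with the zero section near $C$. It is the contribution of $C$ to the top Chern class of $TM\otimes L^*$, and so it belongs to the family of residues of Baum and Bott [BB]. Formulas and bounds for these contributions are given in [FC] and [CCS].

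In [FCR], Fern\'andez-P\'erez, Costa and Rosas define $\mu(\F,C)$ in this way and take up the problem of extending the theorem of [CLS] to it: \emph{is $\mu(\F,C)$ a topological invariant?} They prove that, under certain conditions, it is invariant under $C^1$ equivalences when $n=3$. In that case $C$ is a point or a curve. We know of no earlier example where invariance fails.

We show that the answer is negative for every $n\ge4$. For instance, there is a smooth toric fourfold with two foliations whose singular sets are projective planes, with Milnor numbers $4$ and $28$, and a real analytic diffeomorphism of the fourfold carries one foliation to the other. This diffeomorphism preserves the orientation and is holomorphic on every leaf. For $C^1$ equivalences we obtain a complete answer in terms of dimensions: \emph{the Milnor number is invariant for all components of dimension $m$ and codimension $r\ge2$ if and only if $m\le1$.} One special case of the problem is not decided here, that of a curve $C$ and a homeomorphism which preserves the orientations of the manifold and of the leaves but is not a $C^1$ diffeomorphism.

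The paper is organized as follows. In Section 2, we express the index of certain continuous sections in terms of Segre classes (Lemma 2.2). This is a topological version of a formula of intersection theory ([Fu], Sections 6.1 and 14.1). Section 3 deals with $C^1$ equivalences. Its main result, Theorem 3.4, shows that the Milnor number can change only through the Chern classes of the ambient manifold. From it we deduce the invariance when $\dim C\le1$, for all $n$ (Theorem 3.7), and the invariance on projective spaces, for all $C$ (Corollary 3.8). The idea that the differential of an equivalence has to be complex linear in certain directions goes back to the work of Ephraim [Ep] and of Gau and Lipman [GL] on multiplicities; see Rosas [Ro] for the multiplicity of a vector field. In Section 4, we attach a foliation to every line bundle on a compact complex manifold, and we compute its Milnor number. Section 5 contains the counterexamples (Theorem 5.1 and Theorem 5.3). They rely on the fact that diffeomorphisms need not preserve Chern classes. Borel and Hirzebruch [BH] and Kotschick [Ko] used this fact, also by means of fibre bundles, to show that Chern numbers are in general not topological invariants.

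Homology and cohomology have integer coefficients unless otherwise stated. Complex manifolds and complex vector bundles carry their natural orientations, and $|\cdot|$ refers to auxiliary Hermitian metrics. We write $\PP^k$ for the complex projective space.

\section{The index of a section along a compact analytic set}
In this section, $U$ is a complex manifold of dimension $n$ and $C\subset U$ is a compact analytic subset of dimension $m\le n-2$. We denote by $[U]_C\in H_{2n}(U,U\setminus C)$ the fundamental class.

Let $E$ be a continuous complex vector bundle on $U$ and let $s$ be a continuous section of $E$ with no zero outside $C$. The pull-back by $s$ of the Thom class of $E$ is the relative Euler class $e(E,s)\in H^*(U,U\setminus C)$. Its image in $H^*(U)$ is the top Chern class $c_{top}(E)$. When $E$ has rank $n$, we set
$$\Ind(s,C)=\langle e(E,s),[U]_C\rangle .$$
We will use the following standard properties.
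\begin{enumerate}
\item[(P1)] The index depends only on the homotopy class of $s_{|U\setminus C}$ among nowhere vanishing sections.
\item[(P2)] It does not change when $U$ is replaced with a smaller neighborhood of $C$. It is preserved by an orientation preserving homeomorphism covered by an orientation preserving isomorphism of real vector bundles.
\item[(P3)] If $\tilde s$ agrees with $s$ outside a compact set and has finitely many zeros, then $\Ind(s,C)$ is the sum of the Poincar\'e-Hopf indices of these zeros.
\item[(P4)] If $E=E_1\oplus E_2$ and $s=(s_1,0)$, then $e(E,s)=e(E_1,s_1)\cup c_{top}(E_2)$.
\end{enumerate}

\begin{lemma}
We have $H^2(U,U\setminus C)=0$.
\end{lemma}
{\it Proof.} By Alexander duality, this group is isomorphic to $H_{2n-2}(C)$, and $C$ is a polyhedron of dimension $2m\le 2n-4$. $\hfill\Box$

\medskip
Now let $X$ be a holomorphic section of a holomorphic vector bundle $E$ of rank $n$, with zero set $C$. After shrinking $U$, Hironaka's theorem [Hi] gives a complex manifold $\tilde U$ and a proper holomorphic map $\pi:\tilde U\to U$, biholomorphic over $U\setminus C$, such that the components of $\pi^*X$ generate the ideal of an effective divisor $D$. The support $|D|=\pi^{-1}(C)$ is compact. Let $[D]\in H_{2n-2}(|D|)$ be the class of $D$, counted with its multiplicities, and let $\delta=c_1(\OO(D))$. For $0\le j\le n-1$, we put
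$$s_j(X)=\pi_*\big((-\delta)^{n-1-j}\cap[D]\big)\in H_{2j}(C).$$
These are the Segre classes of the zero scheme of $X$. They vanish for $j>m$.

\begin{lemma}
Let $\hat E$ be a continuous complex vector bundle of rank $n$ on $U$ and let $a:E\to\hat E$ be a continuous complex linear bundle map. Assume that $|aX|\ge\kappa|X|$ near $C$, for some constant $\kappa>0$. Then
$$\Ind(aX,C)=\sum_{j=0}^m\langle c_j(\hat E),s_j(X)\rangle .$$
\end{lemma}
{\it Proof.} We may assume that the inequality holds on $U$. Let $\sigma$ be the canonical section of $\OO(D)$. By the definition of $D$, we can write $\pi^*X=\xi\sigma$, where $\xi:\OO(D)\to\pi^*E$ is a holomorphic bundle map which is injective on each fibre. The inequality $|(\pi^*a)\xi|\ge\kappa|\xi|$ holds outside $|D|$, hence everywhere by continuity. Therefore $(\pi^*a)\xi$ is also injective on each fibre, and we get a continuous splitting
$$\pi^*\hat E\simeq\OO(D)\oplus Q,$$
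in which $\pi^*(aX)$ becomes $(\sigma,0)$. The map $\pi$ is proper of degree one, so $\pi_*[\tilde U]_{|D|}=[U]_C$. Moreover $e(\OO(D),\sigma)\cap[\tilde U]_{|D|}=[D]$. Property (P4) now gives
$$\Ind(aX,C)=\langle e(\OO(D),\sigma)\cup c_{n-1}(Q),[\tilde U]_{|D|}\rangle=\langle c_{n-1}(Q),[D]\rangle .$$
Since $(1+\delta)c(Q)=\pi^*c(\hat E)$, we have
$$c_{n-1}(Q)=\sum_{j=0}^{n-1}\pi^*c_j(\hat E)\,(-\delta)^{n-1-j},$$
and the projection formula ends the proof. $\hfill\Box$

\medskip
Note that $a$ is not required to be invertible, so $\hat E$ and $E$ may have different Chern classes.

\section{The Milnor number and differentiable equivalences}
In this section, we compare the Milnor numbers of two foliations that are equivalent by a $C^1$ diffeomorphism.

Let $\F$ and $\F'$ be foliations by curves on complex manifolds $M$ and $M'$ of dimension $n$, given by bundle maps $X:L\to TM$ and $X':L'\to TM'$. Let $C$ and $C'$ be compact connected components of their singular sets, and let $m=\dim C\le n-2$. We denote by $U$ and $U'$ neighborhoods of $C$ and $C'$ that contain no other singular point. Viewing $X$ as a section of $TM\otimes L^*$, we have
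$$\mu(\F,C)=\Ind(X,C).$$
For $x\in U\setminus C$, we write $\ell_x=X(L_x)$ for the tangent line to the leaf through $x$. The lines $\ell'_y$ are defined in the same way for $\F'$.

\begin{definition}
A topological equivalence between $(\F,C)$ and $(\F',C')$ is a homeomorphism $\varphi:U\to U'$ with $\varphi(C)=C'$, which sends the leaves of $\F_{|U}$ onto the leaves of $\F'_{|U'}$, and which preserves the orientation of $U$ and the orientation of the leaves. It is a $C^1$ (resp. smooth, real analytic) equivalence if it is a diffeomorphism of that class.
\end{definition}

Because we impose both orientation conditions, the counterexamples of Section 5 remain valid if one or both of them are left out of the definition.

For the rest of the section, $\varphi$ is a $C^1$ equivalence. We write $D\varphi=a+b$, where
$$av=\tfrac12\big(D\varphi(v)-iD\varphi(iv)\big),\qquad bv=\tfrac12\big(D\varphi(v)+iD\varphi(iv)\big).$$
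Thus $a$ and $b$ are continuous bundle maps from $TU$ to $\varphi^*TM'$. The first is complex linear and the second is antilinear.

\begin{lemma}
Let $x\in U\setminus C$ and $v\in\ell_x\setminus\{0\}$. Then $av$ and $bv$ belong to $\ell'_{\varphi(x)}$, and $|bv|<|av|$. Furthermore there is a constant $\kappa>0$ such that $|av|\ge\kappa|v|$ for all such $x$ and $v$ with $x$ close to $C$.
\end{lemma}
{\it Proof.} The map $D_x\varphi$ sends the complex line $\ell_x$ onto the complex line $\ell'_{\varphi(x)}$, which gives the first claim. In unitary coordinates on these two lines, it reads $z\mapsto\alpha z+\beta\bar z$. Its determinant $|\alpha|^2-|\beta|^2$ is positive because $\varphi$ preserves the orientation of the leaves, so $|bv|<|av|$. It follows that $2|av|\ge|D\varphi(v)|$. The last claim holds because $D\varphi$ is continuous and invertible and $C$ is compact. $\hfill\Box$

\begin{lemma}
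The line bundles $L$ and $\varphi^*L'$ are topologically isomorphic over $U$. Moreover, the section $aX$ of $\varphi^*TM'\otimes L^*$ satisfies
$$\mu(\F',C')=\Ind(aX,C).$$
\end{lemma}
{\it Proof.} By Lemma 3.2, there is a unique continuous isomorphism $\theta:L\to\varphi^*L'$ over $U\setminus C$ such that $aX=(\varphi^*X')\theta$. So the first Chern class of $\mathrm{Hom}(L,\varphi^*L')$ vanishes on $U\setminus C$. By Lemma 2.1, it vanishes on $U$, and there is an isomorphism $\theta_0:L\to\varphi^*L'$ defined over the whole of $U$.

Let us write $\theta=u\theta_0$, with $u:U\setminus C\to\mathbb{C}^*$. By Lemma 2.1 again, the restriction $H^1(U)\to H^1(U\setminus C)$ is onto. Hence $u=u_0e^w$, for continuous functions $u_0:U\to\mathbb{C}^*$ and $w:U\setminus C\to\mathbb{C}$. The sections
$$e^{tw}(\varphi^*X')u_0\theta_0,\qquad 0\le t\le1,$$
do not vanish on $U\setminus C$. By (P1), $aX$ has the same index as $(\varphi^*X')u_0\theta_0$. Since $u_0\theta_0$ is an isomorphism over $U$ and $\varphi$ preserves the orientation, (P2) shows that this index is $\Ind(X',C')$. $\hfill\Box$

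\medskip
We are now in a position to compute both Milnor numbers from the Segre classes of the first foliation.

\begin{theorem}
Let $\varphi$ be a $C^1$ equivalence between $(\F,C)$ and $(\F',C')$. Then
$$\mu(\F',C')-\mu(\F,C)=\sum_{j=1}^m\big\langle c_j(\varphi^*TM'\otimes L^*)-c_j(TM\otimes L^*),\,s_j(X)\big\rangle .$$
\end{theorem}
{\it Proof.} Lemma 2.2, applied to the identity of $TM\otimes L^*$, gives
$$\mu(\F,C)=\sum_{j=0}^m\langle c_j(TM\otimes L^*),s_j(X)\rangle .$$
By Lemma 3.2, we can also apply it to $a\otimes\mathrm{id}:TM\otimes L^*\to\varphi^*TM'\otimes L^*$. With Lemma 3.3, this gives
$$\mu(\F',C')=\sum_{j=0}^m\langle c_j(\varphi^*TM'\otimes L^*),s_j(X)\rangle .$$
The terms with $j=0$ cancel in the difference. $\hfill\Box$

\begin{corollary}
Let $\varphi$ be a $C^1$ equivalence. Then $\mu(\F,C)=\mu(\F',C')$ in each of the following cases:
\begin{enumerate}
\item $\varphi^*c_j(TM')=c_j(TM)$ in $H^{2j}(C;\mathbb{Q})$ for $1\le j\le m$;
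\item $L$ is topologically trivial near $C$.
\end{enumerate}
\end{corollary}
{\it Proof.} For a bundle $V$ of rank $n$, the class $c_j(V\otimes L^*)$ is a universal polynomial in $c_1(V),\ldots,c_j(V)$ and $c_1(L)$. So case (1) follows from Theorem 3.4.

In case (2), a trivialization of $L$ turns $X$ into a continuous vector field $v$. By Lemma 3.2, $(a+tb)v$ has no zero outside $C$ for $0\le t\le1$. By (P1) and (P2),
$$\Ind(av,C)=\Ind(D\varphi(v),C)=\Ind(v,C),$$
and we conclude with Lemma 3.3. $\hfill\Box$

\medskip
The next lemma bounds the rank of $b$ along $C$.

\begin{lemma}
For every $p\in C$, the kernel of $b_p$ is a complex subspace of $T_pM$ of dimension at least $n-m$.
\end{lemma}
{\it Proof.} The closure in $\PP(TU)$ of the graph of $x\mapsto\ell_x$ is the blow-up of $U$ along the zero scheme of $X$. Its part over $C$ is the exceptional divisor, which has pure dimension $n-1$. Let $\Lambda\subset\PP(T_pM)$ be its fibre over $p$. This is a non-empty projective variety. By the theorem on the dimension of fibres, all its irreducible components have dimension at least $n-1-m\ge1$.

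Let $[v]\in\Lambda$. Passing to the limit in Lemma 3.2, we find that $a_pv\neq0$ and $b_pv\in\mathbb{C}\,a_pv$. Consequently $D_p\varphi(\mathbb{C}v)=\mathbb{C}\,a_pv$.

Assume that $[v]$ is a smooth point of $\Lambda$ and that $b_pv\ne0$. Choose a holomorphic germ $t\mapsto v(t)$, with $v(0)=v$, such that $t\mapsto[v(t)]$ is a non-constant curve in $\Lambda$. For small $t$ we have $[a_pv(t)]=[b_pv(t)]$. The left-hand side is holomorphic in $t$ and the right-hand side is antiholomorphic, so both are constant. Then $D_p\varphi$ sends distinct real planes $\mathbb{C}v(t)$ to the same plane, which is impossible because it is invertible.

Smooth points are dense in $\Lambda$, so $b_p$ vanishes on the cone over $\Lambda$. This cone has dimension at least $n-m$, and the kernel of an antilinear map is a complex subspace. $\hfill\Box$

\begin{theorem}
Let $\varphi$ be a $C^1$ equivalence between $(\F,C)$ and $(\F',C')$. If $\dim C\le1$, then $\mu(\F,C)=\mu(\F',C')$.
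\end{theorem}
{\it Proof.} Let $p\in C$. By Lemma 3.6, $b_p$ vanishes on a complex hyperplane $H$. So $D_p\varphi$ and $a_p$ agree on $H$, and they map it isomorphically onto a complex hyperplane $H'$. The real isomorphism
$$T_pM/H\longrightarrow T_{\varphi(p)}M'/H'$$
induced by $D_p\varphi$ preserves the orientation, because $D_p\varphi$ and its restriction to $H$ do. Its complex linear part, which is the map induced by $a_p$, is therefore non-zero. Hence $a_p$ is invertible. This shows that $TM$ and $\varphi^*TM'$ are isomorphic complex vector bundles over $C$, and Corollary 3.5 applies. $\hfill\Box$

\medskip
Recall that a foliation by curves of $\PP^n$ has degree $d\ge0$ if $L=\OO(1-d)$, and that a foliation of degree $0$ has exactly one singular point.

\begin{corollary}
Let $\F$ and $\F'$ be foliations of $\PP^n$ of degrees $d$ and $d'$, and let $\varphi$ be a $C^1$ equivalence between $(\F,C)$ and $(\F',C')$. Assume either that $d=d'$, or that $\varphi$ is the restriction of a $C^1$ equivalence between $\F$ and $\F'$ defined on all of $\PP^n$. Then $\mu(\F,C)=\mu(\F',C')$, whatever the dimension of $C$.
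\end{corollary}
{\it Proof.} Let $h$ be the hyperplane class, so that $c(T\PP^n)=(1+h)^{n+1}$. By Lemma 3.3, we have in $H^2(U)$
$$(1-d')\varphi^*h=(1-d)h.$$
If $d=d'\ne1$, then $\varphi^*h=h$ rationally and we are in case (1) of Corollary 3.5. If $d=d'=1$, we are in case (2).

Now let $\varphi$ be global. Then $\varphi^*h=\pm h$, and the plus sign is again case (1). The proof of Lemma 3.3 does not use the connectedness of $C$. We can thus apply it to the whole singular set, and the relation above holds in $H^2(\PP^n)$. If $\varphi^*h=-h$, it gives $d+d'=2$. Either $d=d'=1$, a case already treated, or one of the two degrees is $0$. In the latter case $C$ is a point and Theorem 3.7 applies. $\hfill\Box$

\section{Foliations attached to a line bundle}
In this section, we construct foliations whose equivalence class depends only on differentiable data, while their Milnor number depends on a complex structure.

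Let $B$ be a compact connected complex manifold of dimension $m\ge1$, let $N$ be a holomorphic line bundle on $B$ and let $r\ge2$. We compactify each fibre of $N$ with a point at infinity, and we denote by
$$q:M(B,N)\longrightarrow B$$
the fibre product of $r$ copies of the resulting $\PP^1$-bundle. It is a compact complex manifold of dimension $n=m+r$. It is projective if $B$ is projective, and toric if $B$ is toric. It contains the total space of $N^{\oplus r}$ as an open set, and we call $C\simeq B$ the zero section.

A local holomorphic frame $\nu$ of $N$ gives coordinates $(u_1,\ldots,u_r)\in(\PP^1)^r$ on the fibres of $q$. We consider the vertical vector field
$$X_\nu=u_1^2\frac{\partial}{\partial u_1}+\cdots+u_r^2\frac{\partial}{\partial u_r}.$$

\begin{lemma}
The local sections $X_\nu\otimes\nu$ glue to a holomorphic section $X$ of $TM(B,N)\otimes q^*N$, whose zero set is $C$.
\end{lemma}
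{\it Proof.} In the coordinate $w_i=1/u_i$, the field $u_i^2\,\partial/\partial u_i$ becomes $-\partial/\partial w_i$. Hence $X_\nu$ is holomorphic, and it vanishes only where $u_1=\cdots=u_r=0$. If $\nu'=\nu/g$ is another frame, then $u_i'=gu_i$ and $X_{\nu'}=gX_\nu$. So $X_{\nu'}\otimes\nu'=X_\nu\otimes\nu$. $\hfill\Box$

\medskip
We denote by $\F(B,N)$ the foliation defined by $X$. Here $L=q^*N^*$, and the singular set $C$ is connected, smooth and of codimension $r$.

\begin{proposition}
We have
$$\mu(\F(B,N),C)=2^r\int_Bc_m(TB\otimes N).$$
\end{proposition}
{\it Proof.} Let $U$ be the total space of $N^{\oplus r}$. A smooth complex splitting of the tangent sequence of $q$ gives
$$TU\otimes q^*N\simeq q^*(N^{\otimes2})^{\oplus r}\oplus q^*(TB\otimes N),$$
and in this decomposition $X=(u_1^2,\ldots,u_r^2,0)$. Let $\tau$ be a smooth section of $TB\otimes N$ with non-degenerate zeros. Let $\rho$ be a smooth function with compact support in $U$, equal to $1$ near $C$. The section
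$$\tilde X=(u_1^2,\ldots,u_r^2,\rho\,q^*\tau)$$
agrees with $X$ outside a compact set. Its zeros are the points of $C$ at which $\tau$ vanishes. Near such a point, $\tilde X$ is the product of $\tau$ and of $r$ copies of the map $u\mapsto u^2$. Its Poincar\'e-Hopf index is therefore $2^r$ times that of $\tau$. The indices of $\tau$ add up to $\int_Bc_m(TB\otimes N)$, and we conclude with (P3). $\hfill\Box$

\begin{proposition}
Let $\psi:B\to B'$ be an orientation preserving diffeomorphism between compact connected complex manifolds. Let $N$ and $N'$ be holomorphic line bundles on $B$ and $B'$ such that $\psi^*c_1(N')=c_1(N)$. Then there is a smooth equivalence
$$\varphi:M(B,N)\longrightarrow M(B',N')$$
between $\F(B,N)$ and $\F(B',N')$, which is holomorphic on every leaf. If $\psi$ is covered by a real analytic complex linear isomorphism $N\to N'$, then $\varphi$ can be taken real analytic.
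\end{proposition}
{\it Proof.} Smooth complex line bundles are classified by their first Chern class. So $\psi$ is covered by a smooth isomorphism $\Psi:N\to N'$, complex linear on each fibre. We let $\Psi$ act on each of the $r$ factors. In local frames $\nu$ and $\nu'$, the resulting map is
$$\varphi(x,u_1,\ldots,u_r)=\big(\psi(x),g(x)u_1,\ldots,g(x)u_r\big),$$
where $g$ is a smooth function with values in $\mathbb{C}^*$. In the coordinate $w_i=1/u_i$ it is the multiplication by $1/g$, so $\varphi$ is a diffeomorphism of the compactifications. It is real analytic if $\Psi$ is. It maps the zero section onto the zero section. It preserves the orientation, since $\psi$ does and $\varphi$ is holomorphic on the fibres.

Finally, $X_\nu$ is vertical and $g$ is constant on each fibre, so $\varphi_*X_\nu=g^{-1}X_{\nu'}$. Hence $\varphi$ maps each leaf of $\F(B,N)$ biholomorphically onto a leaf of $\F(B',N')$. $\hfill\Box$

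\section{Equivalent foliations with different Milnor numbers}
We now apply the construction of Section 4 to some rational varieties.

\begin{theorem}
Let $m\ge2$ and $r\ge2$. There exist a smooth projective toric variety $M$ of dimension $m+r$ and two foliations by curves $\F$ and $\F'$ on $M$ with the following properties:
\begin{enumerate}
\item their singular sets $C$ and $C'$ are isomorphic to $\PP^2\times\PP^{m-2}$;
\item there is a real analytic equivalence $\varphi:M\to M$ between $\F$ and $\F'$, which is holomorphic on every leaf;
\item $\mu(\F,C)=2^r(m-1)$ and $\mu(\F',C')=7\cdot2^r(m-1)$.
\end{enumerate}
In particular, the Milnor number is not a topological invariant.
\end{theorem}
{\it Proof.} Let $B=\PP^2\times\PP^{m-2}$. For $k\in\mathbb{Z}$, let $N_k$ be the pull-back of $\OO_{\PP^2}(k)$. We set
$$\F=\F(B,N_{-1}),\qquad \F'=\F(B,N_1).$$
The inversions $u_i\mapsto1/u_i$ define a biholomorphism between $M(B,N_{-1})$ and $M(B,N_1)$. So both foliations live on the same projective toric variety $M$, and (1) follows from Lemma 4.1.

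Let $\psi([z],y)=([\bar z],y)$, for $[z]\in\PP^2$ and $y\in\PP^{m-2}$. This diffeomorphism of $B$ preserves the orientation, because $\PP^2$ has even complex dimension. The fibre of $\OO(-1)$ at $[z]$ is the line $\mathbb{C}z\subset\mathbb{C}^3$, and the fibre of $\OO(1)$ at $[\bar z]$ is the dual of $\mathbb{C}\bar z$. To $v\in\mathbb{C}z$ we associate the linear form
$$w\longmapsto v_0w_0+v_1w_1+v_2w_2,\qquad w\in\mathbb{C}\bar z.$$
It depends complex linearly on $v$, and it takes the value $|v|^2$ at $w=\bar v$. We have thus defined a real analytic isomorphism $N_{-1}\to N_1$ covering $\psi$, and (2) follows from Proposition 4.3.

If $h$ is the hyperplane class of $\PP^2$, then
$$c_2(T\PP^2\otimes\OO(k))=(3+3k+k^2)h^2 .$$
Since $h^3=0$, the Whitney formula gives
$$\int_Bc_m(TB\otimes N_k)=(3+3k+k^2)\int_{\PP^{m-2}}c_{m-2}(T\PP^{m-2})=(3+3k+k^2)(m-1).$$
We obtain (3) by taking $k=-1$ and $k=1$ in Proposition 4.2. $\hfill\Box$

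\begin{corollary}
Let $m\ge0$ and $r\ge2$. The Milnor number is invariant under all $C^1$ equivalences between singular components of dimension $m$ and codimension $r$ if and only if $m\le1$.
\end{corollary}
{\it Proof.} One implication is Theorem 3.7 and the other is Theorem 5.1. $\hfill\Box$

\medskip
One might still hope that the topological type bounds the Milnor number, or determines its sign. Neither is true.

\begin{theorem}
Let $m\ge2$ and $r\ge2$. There exist foliations by curves $\F_k$, $k\in\mathbb{Z}$, on smooth projective toric varieties of dimension $m+r$, whose singular sets $C_k$ are smooth, connected and of dimension $m$, such that any two of them are globally smoothly equivalent and
$$\mu(\F_k,C_k)=2^r(m-1)(4k+5).$$
\end{theorem}
{\it Proof.} Let $S$ be the blow-up of $\PP^2$ at two distinct points. It is a toric surface with Euler characteristic $5$. Let $e\in H^2(S)$ be the class of one of the two exceptional curves, let $g$ be the class of the strict transform of the line through the two points, and let $f=e+g$. Both curves are smooth and rational, and
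$$e^2=g^2=-1,\qquad e\cdot g=1,\qquad f\cdot e=f\cdot g=0,\qquad c_1(S)\cdot e=c_1(S)\cdot g=1 .$$

If $\gamma$ is the class of a smooth rational curve of self-intersection $-1$, then the reflection
$$R_\gamma(x)=x+2(x\cdot\gamma)\gamma$$
of $H^2(S)$ is induced by an orientation preserving diffeomorphism of $S$. This is classical (see [FM]). Indeed $S$ is a connected sum $S_0\#\overline{\PP^2}$ in which $\gamma$ generates the second cohomology of the last summand. Complex conjugation on this summand preserves the orientation, so it is isotopic to a diffeomorphism which is the identity on a ball. We perform the connected sum in that ball and extend by the identity of $S_0$.

The reflections $R_e$ and $R_g$ fix $f$, and
$$R_eR_g(e)=R_e(e+2g)=-e+2(g+2e)=e+2f.$$
Hence $(R_eR_g)^k(e)=e+2kf$ for every $k\in\mathbb{Z}$. It follows that there is an orientation preserving diffeomorphism $\psi_k$ of $S$ with $\psi_k^*e=e+2kf$.

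Let $N_k$ be the holomorphic line bundle on $S$ with first Chern class $e+2kf$. We keep the same notation for its pull-back to $B=S\times\PP^{m-2}$, and we set $\F_k=\F(B,N_k)$. By Proposition 4.3 applied to $\psi_k\times\mathrm{id}$, each $\F_k$ is globally smoothly equivalent to $\F_0$. On the other hand,
\begin{align*}
\int_Sc_2(TS\otimes N_k)&=\chi(S)+c_1(S)\cdot(e+2kf)+(e+2kf)^2\\
&=5+(1+4k)-1=4k+5 .
\end{align*}
As in the proof of Theorem 5.1, the factor $\PP^{m-2}$ multiplies this number by $m-1$. Proposition 4.2 gives the result. $\hfill\Box$

\medskip
\noindent{\bf Examples}

$\bullet$ The vanishing of the Milnor number is not invariant either. Let $r=2$, $B=\PP^1\times\PP^1$ and $N_k=\OO(k,0)$. Then $\int_Bc_2(TB\otimes N_k)=2(2+k)$. Complex conjugation on both factors preserves the orientation of $B$ and exchanges $c_1(N_2)$ and $c_1(N_{-2})$. By Proposition 4.3, the foliations $\F(B,N_{-2})$ and $\F(B,N_2)$ are smoothly equivalent, and by Proposition 4.2,
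$$\mu(\F(B,N_{-2}),C)=0,\qquad\mu(\F(B,N_2),C)=32 .$$

$\bullet$ Both orientation conditions of Definition 3.1 are needed in Theorem 3.7, already for $n=3$. Let $r=2$ and $B=\PP^1$. By Proposition 4.2,
$$\mu(\F(B,\OO(-1)),C)=4,\qquad\mu(\F(B,\OO(1)),C)=12 .$$
Let us apply the construction of Proposition 4.3 to the complex conjugation of $\PP^1$. We get a diffeomorphism which sends the first foliation to the second, preserves the orientation of the leaves and reverses that of the threefold. The second foliation is defined over $\mathbb{R}$, so we can compose this diffeomorphism with the complex conjugation of $M(B,\OO(1))$. The composition still sends the first foliation to the second. It preserves the orientation of the threefold and reverses that of the leaves.

\end{document}
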